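\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\rightleftharpoons}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The dynamics permitted by the Deficiency One Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
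\maketitle

\begin{abstract}
The Deficiency One Theorem identifies a class of weakly reversible reaction networks that, with mass-action kinetics, have exactly one steady state in each positive compatibility class. It gives no information about the other solutions. It is known that the steady state can be unstable and that limit cycles occur, but not what else is possible.

We answer this question up to an arbitrarily small error. A vector field that points into a compact region can be approximated in the $C^r$ norm by the dynamics on an attracting invariant manifold of such a network, provided it has no zero, or a single nondegenerate zero with the index of a sink. No other vector fields occur on such manifolds. The networks can be chosen reversible, bimolecular and mass conserving, with one linkage class and deficiency one. In particular, networks of this kind admit chaotic attractors and any number of stable limit cycles. The construction is explicit and uses elimination of fast species.
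\end{abstract}

\section{Introduction}

The rate constants of a biochemical reaction network are seldom known, and results that hold for all their values are therefore of special interest. Two of the oldest are the Deficiency Zero Theorem and the Deficiency One Theorem \cite{HJ,F87,F95}. For weakly reversible networks with mass-action kinetics, both give exactly one steady state in each positive compatibility class.

In the case of deficiency zero the dynamics is understood as well. The steady state is asymptotically stable \cite{HJ} and attracts its whole class; see \cite{And} for one linkage class and the preprints \cite{Cra,OA} for the general case. The Deficiency One Theorem has had no dynamical counterpart. Feinberg observed that the steady state can be unstable \cite{F95}, and Boros and Hofbauer found examples with up to three limit cycles \cite{BH1,BH2}. This leaves open whether the hypotheses of the theorem restrict the attractors in any way, for instance whether they exclude chaos.

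We show that they do not. Only two restrictions apply on an attracting invariant manifold: there is at most one steady state, and its Jacobian determinant has a prescribed sign. Every vector field with these two properties occurs, up to an arbitrarily small error, already in a reversible bimolecular network with one linkage class and deficiency one.

We eliminate fast species, as in the graphical reduction of S\'aez, Wiuf and Feliu \cite{SWF}. There, fast species that enter the rates linearly are eliminated by means of the spanning trees of a graph, and the cycles of the graph become the reactions of a reduced network. Cycles with zero net production are discarded. In the networks we build, \emph{all} fast cycles are of the discarded kind. Such cycles add no slow reaction, but they determine how the slow rates depend on the slow variables. One of them carries a nonzero flux, and it accounts for the deficiency. This single cycle suffices to make the dependence arbitrary.

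As an illustration, consider a pathway with two enzymes $E_1,E_2$ and two substrates $S_1,S_2$,
\begin{equation}\label{ex1}
0\rev S_1,\qquad E_1+S_1\rev E_1+S_2\rev 0,\qquad E_2+S_2\rev E_2\rev 0,
\end{equation}
to which six further species are attached:
\begin{equation}\label{ex2}
\begin{gathered}
R_1\rev E_2+S_2\rev R_2+R_3,\qquad R_1+R_2\rev E_1+S_1\rev R_3+R_4,\\
R_4+R_5\rev E_1+S_2,\qquad R_4+R_6\rev E_2 .
\end{gathered}
\end{equation}
There are $12$ complexes, one linkage class, and the rank is $10$. Hence the deficiency is one. Suppose that the reactions \eqref{ex2} are very fast, and that the conversion $0\to S_1\to S_2\to 0$ is fast and nearly irreversible. Eliminating the substrates shows that $x_{E_1}x_{S_1}$ and $x_{E_2}x_{S_2}$ are constant. Eliminating the species $R_j$ then shows that $x_{R_1},\dots,x_{R_4}$ are constant, and that $x_{R_5}$ and $x_{R_6}$ are proportional to $x_{E_1}x_{S_2}$ and $x_{E_2}$. If the species in \eqref{ex1} are scarce, we arrive at the reduced system
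\begin{equation}\label{ex3}
\begin{pmatrix}-1&-2\\ 2&3\end{pmatrix}
\begin{pmatrix}\dot x_{R_5}\\ \dot x_{R_6}\end{pmatrix}
=\begin{pmatrix}1-x_{R_5}/\gamma_5\\ 1-x_{R_6}/\gamma_6\end{pmatrix},
\end{equation}
where $\gamma_5,\gamma_6>0$ are free parameters (see Example~\ref{ex:main}). Its steady state is unstable for $\gamma_5>3\gamma_6$. The right-hand side of \eqref{ex3} only describes inflow and outflow. The instability comes from the matrix on the left, which records how much of each enzyme is stored in $R_5$ and $R_6$. With more attached species, this matrix is replaced by the Jacobian of an essentially arbitrary polynomial map.

The main result is Theorem~\ref{thm:main}. Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:elim} we define the networks and eliminate their fast species. Section~\ref{sec:main} contains the theorem and the construction, and Section~\ref{sec:attr} its consequences. Earlier work is discussed in Section~\ref{sec:prev}. All proofs are collected in Section~\ref{sec:proofs}.

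\section{Preliminaries}\label{sec:prelim}

Exponentials, logarithms and quotients of vectors are taken componentwise, and $\one=(1,\dots,1)$. A matrix is \textbf{Hurwitz} if all its eigenvalues have negative real part. Smooth means $C^\infty$.

\paragraph{Reaction networks.}
A reaction network on $n$ species is a finite digraph whose nodes, the \textbf{complexes}, are distinct vectors $y\in\Z^n_{\ge0}$. With \textbf{mass-action kinetics}, the concentrations satisfy
\[
\dot x=\sum_{y\to y'}k_{y\to y'}\,x^y\,(y'-y),\qquad k_{y\to y'}>0 .
\]
Let $\cS$ be the span of the vectors $y'-y$. Its dimension is the \textbf{rank}, and the nonempty sets $(x+\cS)\cap\R^n_{>0}$ are the \textbf{positive classes}. The connected components of the digraph are the \textbf{linkage classes}. The network is \textbf{weakly reversible} if these are strongly connected, and \textbf{bimolecular} if $\one\cdot y\le2$ for all complexes. The \textbf{deficiency} is the number of complexes minus the number of linkage classes minus the rank.

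We call a network \textbf{admissible} if it is weakly reversible, every linkage class has deficiency at most one, and these deficiencies add up to that of the network. The last condition says that $\cS$ is the direct sum of the corresponding subspaces of the linkage classes.

\begin{theorem}[Deficiency One Theorem \cite{F95}]\label{thm:dot}
An admissible network with mass-action kinetics has exactly one steady state in each positive class.
\end{theorem}

\paragraph{Linear elimination.}
We need the following case of the results in \cite{FW,SWF}. A set $\cU$ of species is \textbf{noninteracting} if no complex contains more than one molecule from $\cU$. Each reaction involving $\cU$ then gives an edge of a graph on $\cU\cup\{*\}$, where $*$ stands for the absence of such a molecule. The label of the edge is the rate of the reaction, without the factor contributed by the species in $\cU$.

If this graph is strongly connected, the steady state equations of $\cU$ have a unique solution. The value for $U\in\cU$ is the total weight of the spanning trees rooted at $U$, divided by the total weight of those rooted at $*$. Here the weight of a tree is the product of its labels. The reactions involving $\cU$ act on the other species through one reduced reaction for each cycle of the graph. We call a cycle \textbf{null} if its net production is zero. Null cycles give no reduced reaction.

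\paragraph{Attracting invariant manifolds.}
Fix an integer $r\ge1$ and a compact $d$-dimensional submanifold $\cD\subset\R^d$ with smooth boundary, not necessarily connected. Let $\cX(\cD)$ be the set of $C^r$ vector fields on $\cD$ that point strictly inwards along the boundary, with the $C^r$ topology. Let $\cX_1(\cD)$ be the open subset of those $X$ that either have no zero, or have exactly one zero $p_0$ and satisfy
\[
\det\big(-DX(p_0)\big)>0 .
\]
If $\cD$ is a ball, then by the Poincar\'e--Hopf theorem $\cX_1(\cD)$ consists of all inward fields whose zero is unique and nondegenerate.

\begin{definition}\label{def:carry}
A vector field $F$ on an open subset of an affine space \textbf{carries} $X\in\cX(\cD)$ if there is a $C^r$ embedding $\iota$ of $\cD$ into the domain of $F$ such that:
\begin{enumerate}[(i)]
\item $F(\iota(p))=D\iota(p)X(p)$ for all $p\in\cD$.
\item For every $\varepsilon>0$ there is an open set containing $\iota(\inte\cD)$ with the following property. Each solution $x(t)$ of $F$ that starts in this set exists for all $t\ge0$, and there is a solution $p(t)$ of $X$ in $\inte\cD$ such that $|x(t)-\iota(p(t))|$ is less than $\varepsilon$ for all $t\geq 0$ and tends to zero.
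\end{enumerate}
A network carries $X$ if, for some rate constants, its mass-action vector field on some positive class does.
\end{definition}

\section{Elimination of species in extended pathways}\label{sec:elim}

Let $N\ge1$. We consider species $E_1,\dots,E_N,S_1,\dots,S_N$, put $S_{N+1}=0$, and define the complexes
\[
Y_0=0,\quad Z_0=S_1,\qquad Y_i=E_i+S_i,\quad Z_i=E_i+S_{i+1}\quad(i=1,\dots,N).
\]
The vectors $Y_1,\dots,Y_N,Z_1,\dots,Z_N$ form a basis of the lattice $\Z^{2N}$, and
\begin{equation}\label{eq:dep}
Z_0=\sum_{i=1}^N(Y_i-Z_i).
\end{equation}

\begin{definition}
The \textbf{pathway} of length $N$ has the reactions
\[
Y_i\rev Z_i\quad(i=0,\dots,N),\qquad Z_i\rev0\quad(i=1,\dots,N).
\]
An \textbf{extended pathway} has in addition species $R_1,\dots,R_q$ and, for each $j=1,\dots,q$, one \textbf{attachment}
\[
R_{\pi(j)}+R_j\rev C_j .
\]
Here $0\le\pi(j)<j$, $R_0=0$, and $C_j\in\{0,Y_1,\dots,Y_N,Z_1,\dots,Z_N\}$. The \textbf{composition} $w_j\in\Z^{2N}$ of $R_j$ is defined by $w_0=0$ and $w_j=C_j-w_{\pi(j)}$.
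\end{definition}

\begin{proposition}[Structure]\label{prop:structure}
An extended pathway is reversible and bimolecular, and has one linkage class and deficiency one. In particular it is admissible. Every finite subset of $\Z^{2N}$ is contained in the set of compositions of some extended pathway.
\end{proposition}

We next specify the kinetics. Choose a reference concentration $\eta>0$ for all species $E_i,S_i$, and $\gamma_j>0$ for $R_j$. Let $z$ be the vector of concentrations divided by their reference values. A reaction $y\to y'$ is given the rate $kz^y$, where $k$ is as follows:
\[
\begin{array}{c|cccc}
\text{reaction}& \text{attachments} & Y_i\to Z_i & Z_i\to Y_i & Z_i\rev 0\ \ (i\ge1)\\ \hline
k&\lambda&\omega&\nu&\kappa
\end{array}
\]
For positive $\lambda,\omega,\nu,\kappa$ this is mass-action kinetics. We allow $\nu=0$ in intermediate steps.

Let $u\in\R^{2N}$ be the vector of the logarithms of $z_{E_i},z_{S_i}$, and put $a_i=Z_i\cdot u$ and $b_i=Y_i\cdot u$. Then $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_N)$ are linear coordinates for $u$. The attachments conserve the vector of total amounts
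\[
\xi=\eta e^u+\sum_{j=1}^q x_{R_j}w_j .
\]
Write $\xi=\sum_{i=1}^N(\alpha_iZ_i+\beta_iY_i)$ and $P=\alpha+\beta$. Thus $P_i$ is the total amount of the enzyme $E_i$, and $(P,\beta)$ are linear coordinates for $\xi$. By \eqref{eq:dep},
\begin{equation}\label{eq:totals}
\dot P_i=\kappa(1-e^{a_i}),\qquad
\dot\beta_i=\omega(1-e^{b_i})+\nu(e^{a_i}-e^{a_0}),\qquad i=1,\dots,N.
\end{equation}

A \textbf{potential} is a finite sum $\Phi(u)=\sum_w c_we^{w\cdot u}$ with $c_w>0$, whose exponents $w\in\Z^{2N}$ span $\R^{2N}$. Its Hessian is positive definite, so $\nabla\Phi$ is a diffeomorphism onto an open set. The relation $\xi=\nabla\Phi(u)$ is equivalent to
\begin{equation}\label{eq:closure}
\alpha=\partial_a\Phi,\qquad\beta=\partial_b\Phi,
\end{equation}
and turns \eqref{eq:totals} into a closed system for $\xi$. We call it the \textbf{pathway with potential $\Phi$}. We write $\Phi_{aa}=\partial\alpha/\partial a$, $\Phi_{ab}=\partial\alpha/\partial b$ and $\Phi_{bb}=\partial\beta/\partial b$.

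\begin{proposition}[Elimination]\label{prop:elim}
\begin{enumerate}[(i)]
\item The species $R_1,\dots,R_q$ of an extended pathway are at steady state if and only if $x_{R_j}=\gamma_je^{w_j\cdot u}$ for all $j$. At such a point, the Jacobian of their equations for fixed $\xi$ is Hurwitz. The reduced system is the pathway with potential
\begin{equation}\label{eq:potential}
\eta\,\one\cdot e^u+\sum_{j=1}^q\gamma_je^{w_j\cdot u}.
\end{equation}
\item In the pathway with potential $\Phi$ and $\nu=0$, we have $\dot\beta=0$ if and only if $b=0$. The reduced system is
\begin{equation}\label{eq:reduced}
\dot P=\kappa(\one-e^a),\qquad P=G(a):=(\partial_a\Phi+\partial_b\Phi)(a,0).
\end{equation}
At a point $(a,0)$ where $DG$ is invertible, the Jacobian of $\dot\beta$ with respect to $\beta$ for fixed $P$ is $-\omega\Theta^{-1}$, with
\begin{equation}\label{eq:theta}
\Theta=\Phi_{aa}(DG)^{-1}(\Phi_{ab}+\Phi_{bb})-\Phi_{ab}.
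\end{equation}
\end{enumerate}
\end{proposition}

In (i) we eliminate one null cycle for each attachment. In (ii) we eliminate the null cycle $*\to S_1\to\dots\to S_N\to*$, which corresponds to \eqref{eq:dep}. The first elimination always gives a gradient map, $\xi=\nabla\Phi(u)$. The second does not, because the term $\partial_b\Phi(a,0)$ in $G$ is a derivative transverse to the set $b=0$.

\begin{example}\label{ex:main}
The network \eqref{ex1}--\eqref{ex2} is an extended pathway with $N=2$ and
\[
\begin{gathered}
w_1=Y_2,\quad w_2=Y_1-Y_2,\quad w_3=2Y_2-Y_1,\quad w_4=2Y_1-2Y_2,\\
w_5=Z_1-w_4,\qquad w_6=Z_2-w_4 .
\end{gathered}
\]
Take $\kappa=1$, and $\eta=0$ in \eqref{eq:potential}. Let $Q$ be the matrix in \eqref{ex3}. Up to an additive constant, $G(a)=Q(\gamma_5e^{a_1},\gamma_6e^{a_2})^T$, so \eqref{eq:reduced} is the system \eqref{ex3}. The Jacobian of \eqref{ex3} has trace $1/\gamma_6-3/\gamma_5$.

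Further, $\Phi_{aa}(DG)^{-1}=Q^{-1}$, so the trace of $\Theta$ is $2\gamma_2$ plus terms that do not depend on $\gamma_2$. The determinant of $\Theta$ is the Hessian determinant of $\Phi$ divided by $\det DG$, which is positive. Hence the eliminated variables are stable when $\gamma_2$ is large.
\end{example}

\section{Realisation of vector fields}\label{sec:main}

We can now state the main result. It is proven in Subsections~\ref{sec:necessity}--\ref{sec:construction}.

\begin{theorem}[Realisation]\label{thm:main}
Let $r$ and $\cD$ be as in Section~\ref{sec:prelim}.
\begin{enumerate}[(i)]
\item Every vector field in $\cX(\cD)$ that is carried by an admissible network belongs to $\cX_1(\cD)$.
\item For every nonempty open set $\cO\subseteq\cX_1(\cD)$, there is a reversible bimolecular network with one linkage class and deficiency one that carries an element of $\cO$. It does so for a nonempty open set of rate constants.
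\item The network in (ii) can be chosen such that every complex consists of exactly two molecules. In particular, it is mass conserving.
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:reduced} is an injective function of $P$, while a general vector field is not injective. We therefore first embed the given field in one that is. This is the only step that uses the condition on the zeros.

\medskip\noindent
\textbf{Procedure.} Given $X\in\cX_1(\cD)$, the network in (ii) is obtained as follows.
\begin{enumerate}[(1)]
\item Put $N=2d+d^2$. Find an injective vector field $V$ on an open subset of $\R^N$ that carries an approximation of $X$, and a positive diagonal matrix $\Delta$ such that $\Delta\,DV$ is Hurwitz everywhere (Lemma~\ref{lem:embed}).
\item Choose $\kappa$ large and solve $V(P)=\kappa(\one-e^a)$ for $P=G_0(a)$.
\item Approximate $G_0(a)-\Delta e^a$ by a polynomial map in $e^a$. Each of its terms gives one exponent of a potential, see \eqref{eq:Phi}.
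\item Attach species whose compositions are the exponents of this potential (Proposition~\ref{prop:structure}).
\item Choose $\omega$ large, then $\eta$ and $\nu$ small, and finally $\lambda$ large.
\end{enumerate}

\begin{remark}
The attraction in Theorem~\ref{thm:main} is local. We do not claim that the manifold attracts every positive solution. The number of attached species depends on the accuracy required, and we give no bound on it.
\end{remark}

\begin{remark}
If $\nu=\omega$, then $z=\one$ is a detailed balanced steady state of the extended pathway, and it attracts all positive solutions by \cite{And}. The ratio $\omega/\nu$ alone thus separates global stability from the dynamics in Theorem~\ref{thm:main}.
\end{remark}

\section{Attractors of deficiency one networks}\label{sec:attr}

Features of a vector field that survive small perturbations are realised without error. We list some of them.

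\begin{corollary}\label{cor}
Each of the following occurs, within one positive class, in a reversible, bimolecular and mass conserving network with one linkage class and deficiency one:
\begin{enumerate}[(i)]
\item At least $m$ asymptotically stable periodic orbits, for any given $m$.
\item A chaotic attractor, on which the flow is orbit equivalent to the suspension of a hyperbolic automorphism of the two-dimensional torus.
\item Both (i) and (ii), while the unique steady state is asymptotically stable.
\item A steady state with exactly $2m$ eigenvalues of positive real part, for any given $m\ge1$.
\end{enumerate}
\end{corollary}

Part (i) of Theorem~\ref{thm:main} excludes other attractors. For example, the classical Lorenz attractor contains a hyperbolic zero with exactly one unstable direction. Hence no admissible network carries the Lorenz field on a trapping region of the attractor.

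\section{Relation to previous work}\label{sec:prev}

The closest results are those of Boros and Hofbauer \cite{BH1,BH2}. They study networks of rank two, where the Poincar\'e--Bendixson theorem rules out chaos. The mass conserving examples in \cite{BH2} have up to three limit cycles and use complexes with three or four molecules. To our knowledge, no chaotic network satisfying the hypotheses of the Deficiency One Theorem has been given before. Weakly reversible networks with one linkage class are permanent \cite{GMS,BH0}, so all solutions of our systems stay bounded and away from the boundary. The nondegeneracy of the steady state (Lemma~\ref{lem:det}) is not claimed as new; we include a short proof.

It is classical that polynomial systems can be approximated by bimolecular mass-action systems, see \cite{Wil}. Those constructions do not control the deficiency. Realisation theorems in a similar spirit are due to Smale \cite{Sma} for competitive systems and to Pol\'a\v{c}ik \cite{Pol} for parabolic equations.

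The elimination of noninteracting species, its description by cycles and its iterated use are from \cite{FW,SWF}. Singular perturbations have been used by Banaji \cite{Ban} to pass dynamical behaviour on to larger networks. The addition of a species to achieve mass conservation is from \cite{BBH}. We also use the stabilisation theorem of Fisher and Fuller \cite{FF}, and the theory of normally hyperbolic manifolds \cite{Fen,HPS}.

\section{Proofs}\label{sec:proofs}

The proofs appear in the order of the statements.

\subsection{Extended pathways}

\begin{proof}[Proof of Proposition~\ref{prop:structure}: \textbf{Structure}]
The pathway has $2N+2$ complexes, one linkage class and rank $2N$, so its deficiency is one. The $j$th attachment joins one new complex to an existing one. It raises the rank by one, because $R_j$ does not occur in any earlier reaction. Hence it changes neither the number of linkage classes nor the deficiency.

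If $w$ is a composition or $w=0$, then one further attachment produces $-w$, or $C-w$ for any $C\in\{Y_1,\dots,Y_N,Z_1,\dots,Z_N\}$. Two attachments therefore produce $w+C=C-(-w)$, or $w-C=-(C-w)$. These vectors $C$ generate $\Z^{2N}$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}: \textbf{Elimination}]
(i) The species $R_q$ occurs only in the last attachment. The set $\{R_q\}$ is noninteracting, and its graph is a single null cycle $*\rev R_q$, with labels $\lambda z^{C_q}$ and $\lambda z_{R_{\pi(q)}}$ (where $z_{R_0}=1$). Elimination gives $z_{R_q}=z^{C_q}/z_{R_{\pi(q)}}$ and removes the attachment. We continue with $R_{q-1},\dots,R_1$, and find that the steady state equations are equivalent to $z_{R_j}z_{R_{\pi(j)}}=e^{C_j\cdot u}$ for all $j$. This is the same as $z_{R_j}=e^{w_j\cdot u}$ for all $j$. Then $\xi$ is the gradient of \eqref{eq:potential}.

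Let $\sigma_j$ be the reaction vector of the $j$th attachment. The $\sigma_j$ are linearly independent, so they span the $q$-dimensional kernel of the linear map $x\mapsto\xi$. At a point as above, the Jacobian of the vector field of the attachments is
\[
-\lambda\sum_{j=1}^q z^{C_j}\,\sigma_j\sigma_j^T\diag(1/x).
\]
On the span of the $\sigma_j$, this map is self-adjoint and negative definite for the scalar product given by $\diag(1/x)$. The other reactions do not change any $x_{R_j}$. This proves (i).

(ii) Only the reactions $Y_i\to Z_i$ change $\beta$. For these reactions the substrates are noninteracting, and their graph is the null cycle $*\to S_1\to\dots\to S_N\to*$ with labels $\omega,\omega z_{E_1},\dots,\omega z_{E_N}$. Each node is the root of one spanning tree, and we obtain $z_{S_i}=1/z_{E_i}$. This is the condition $b=0$, in agreement with \eqref{eq:totals}. Equation \eqref{eq:reduced} now follows from \eqref{eq:closure}.

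Consider a variation at a point $(a,0)$ with $dP=0$. Then
\[
DG\,da+(\Phi_{ab}+\Phi_{bb})\,db=0,\qquad
d\beta=-d\alpha=-\Phi_{aa}\,da-\Phi_{ab}\,db=\Theta\,db .
\]
The map $(a,b)\mapsto(P,\beta)$ is a diffeomorphism, so $\Theta$ is invertible. The variation of $\dot\beta$ is $-\omega\,db=-\omega\Theta^{-1}d\beta$.
\end{proof}

\subsection{The restrictions on the zeros}\label{sec:necessity}

\begin{lemma}\label{lem:det}
Let $J\colon\cS\to\cS$ be the Jacobian at a positive steady state $x$ of an admissible network. Then $\det(-J)>0$.
\end{lemma}

\begin{proof}
For a reaction $e\colon y_e\to y'_e$, let $v_e>0$ be its rate at $x$. Then
\[
\sum_ev_e(y'_e-y_e)=0,\qquad Js=\sum_ev_e\,\theta_{y_e}(y'_e-y_e),\quad\text{where }\theta_y=y\cdot(s/x).
\]
We keep $x$ fixed, and show that the map $J=J_v$ is nonsingular for every positive $v$ that satisfies the first equation.

Suppose that $Js=0$ with $s\in\cS$. Since $\cS$ is a direct sum over the linkage classes, both sums vanish on each linkage class separately. Fix one linkage class. For a function $f$ on its complexes, put
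\[
(\mathcal Lf)_y=\sum_{e\colon y'_e=y}v_ef_{y_e}-\sum_{e\colon y_e=y}v_ef_y .
\]
By the Matrix-Tree theorem, $\ker\mathcal L$ is spanned by a positive vector $\rho$. Let $\mathcal K$ be the space of functions $c$ with $\sum_yc_y=0$ and $\sum_yc_yy=0$. Its dimension is the deficiency of the linkage class, hence at most one. The vectors $\mathcal L\one$ and $\mathcal L\theta$ lie in $\mathcal K$, while $\one$ and $\theta$ are orthogonal to $\mathcal K$.

If $\mathcal L\one=0$, then
\begin{equation}\label{eq:dirichlet}
\theta\cdot\mathcal L\theta=-\tfrac12\sum_ev_e(\theta_{y'_e}-\theta_{y_e})^2 .
\end{equation}
The left-hand side is zero, so $\theta$ is constant. If $\mathcal L\one\ne0$, then $\mathcal L\theta$ is a multiple of $\mathcal L\one$. Hence $\theta=c_1\one+c_2\rho$, and $0=\theta\cdot\mathcal L\one=c_2\,\rho\cdot\mathcal L\one$. In this case $\rho$ is not constant, so
\[
\rho\cdot\mathcal L\one=\sum_ev_e\rho_{y_e}\Big(\frac{\rho_{y'_e}}{\rho_{y_e}}-1\Big)
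>\sum_ev_e\rho_{y_e}\log\frac{\rho_{y'_e}}{\rho_{y_e}}=(\log\rho)\cdot\mathcal L\rho=0 .
\]
Thus $c_2=0$, and again $\theta$ is constant. As this holds on every linkage class, $s/x$ is orthogonal to $\cS$. In particular $s\cdot(s/x)=0$, so $s=0$.

The vectors $v$ under consideration form a convex set, so $\det(-J_v)$ has constant sign on it. The set contains the vector $(v_e\rho_{y_e})_e$, for which $\mathcal L\one=0$ on every linkage class. For this vector, \eqref{eq:dirichlet} gives $(s/x)\cdot Js<0$ for all nonzero $s\in\cS$. Hence the sign is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The embedding $\iota$ maps zeros of $X$ to steady states. By Theorem~\ref{thm:dot} there is at most one zero $p_0$, and it lies in $\inte\cD$. Differentiating the identity in Definition~\ref{def:carry}(i) at $p_0$ gives $J\,D\iota(p_0)=D\iota(p_0)DX(p_0)$. Let $T$ be the image of $D\iota(p_0)$, and $\bar J$ the map induced by $J$ on $\cS/T$. By Lemma~\ref{lem:det},
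\[
\det(-DX(p_0))\det(-\bar J)=\det(-J)>0 .
\]
Every point of the unstable manifold of $\iota(p_0)$ lies on a solution that starts arbitrarily close to $\iota(p_0)$. By Definition~\ref{def:carry}(ii), it belongs to $\iota(\cD)$. Hence the unstable subspace of $J$ is contained in $T$, and $\bar J$ has no eigenvalue with positive real part. Since $\bar J$ is nonsingular, $\det(-\bar J)>0$. Therefore $\det(-DX(p_0))>0$.
\end{proof}

\subsection{Separation of time scales}

From now on, $\cO\subseteq\cX_1(\cD)$ is a fixed nonempty open set. A smooth vector field $F$ \textbf{robustly carries} $\cO$ if there are a compact set $K$ in its domain and $\delta>0$ with the following property: whenever $\widetilde F$ is a $C^r$ field with $\|\widetilde F-F\|_{C^r(K)}<\delta$, the restriction of $\widetilde F$ to $\inte K$ carries an element of $\cO$. This notion is invariant under smooth changes of coordinates. It is inherited by every smooth field that is sufficiently $C^r$-close to $F$ on $K$.

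We use the persistence theorem for normally hyperbolic manifolds \cite{Fen}, \cite[Theorem~4.1]{HPS}. It concerns a compact invariant manifold without boundary that is attracting and $r$-normally hyperbolic, that is, the normal contraction dominates the tangential rates and their multiples up to order $r$. Every $C^r$-close vector field then has an invariant manifold of the same kind that is $C^r$-close. A neighbourhood of the manifold is continuously fibred by strong stable manifolds, and the flow contracts the fibres at a uniform exponential rate.

\begin{lemma}\label{lem:lift}
Let $\varphi$ be a smooth map on an open set $U$, and let $f(x,y)$, $g(x,y)$ be smooth near its graph. Assume that $g=0$ and that $D_yg$ is Hurwitz on the graph. If $\dot x=f(x,\varphi(x))$ robustly carries $\cO$, then so does
\[
\dot x=f(x,y),\qquad\dot y=\lambda g(x,y)
\]
for all sufficiently large $\lambda$.
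\end{lemma}

\begin{proof}
Let $K\subset U$ and $\delta$ be given by the hypothesis. We replace $y$ by $y-\varphi(x)$, so that the graph is $\{y=0\}$ and the second equation reads $\dot y=\lambda g-D\varphi f$. Choose a smooth function $\chi\colon U\to[0,1]$ with compact support, equal to one on a compact neighbourhood $K'$ of $K$. For a small fixed $\varepsilon_0$, consider
\begin{equation}\label{eq:cut}
\dot x=\chi f,\qquad \dot y=\lambda\big(\chi g-(1-\chi)y\big)-\chi D\varphi f,\qquad |y|\le\varepsilon_0 .
\end{equation}
Here $x$ may be regarded as a point of a large torus. Divide the field by $\lambda$ and let $\lambda\to\infty$. In the limit, the torus $\{y=0\}$ consists of zeros, and the normal linearisation $\chi D_yg-(1-\chi)I$ is Hurwitz. So the torus is $r$-normally hyperbolic. For large $\lambda$, system \eqref{eq:cut} therefore has an attracting $r$-normally hyperbolic graph $y=\varphi_\lambda(x)$, and $\varphi_\lambda\to0$ in $C^r$. Fix any $\lambda$ so large that $|\varphi_\lambda|<\varepsilon_0/4$ and $f(x,\varphi_\lambda(x))$ is within $\delta/2$ of $f(x,0)$ in $C^r(K)$.

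Take a small $C^r$ perturbation of the original system on $K'\times\{|y|\le\varepsilon_0\}$. By another cutoff, it agrees on $K\times\{|y|\le\varepsilon_0/2\}$ with a small perturbation of \eqref{eq:cut}. The latter has an invariant graph $y=\widetilde\varphi(x)$ that is $C^r$-close to $\varphi_\lambda$. In the coordinate $x$, the field on this graph is within $\delta$ of $f(x,0)$ on $K$. Hence it carries some $X\in\cO$ by an embedding $\iota$ into $\inte K$. Put $\widetilde\iota=(\iota,\widetilde\varphi\circ\iota)$.

A point sufficiently close to $\widetilde\iota(p)$, $p\in\inte\cD$, lies in the strong stable fibre of a point of the graph that is also close to $\widetilde\iota(p)$. The solutions through the two points stay close and converge to each other. The solution on the graph, in turn, stays close to and converges to the image of a solution of $X$. In particular, neither solution leaves the region where the cutoffs have no effect. This verifies Definition~\ref{def:carry} for $\widetilde\iota$.
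\end{proof}

We also need the linear version of this statement.

\begin{lemma}\label{lem:block}
Consider a compact set of block matrices $(A_{ij})_{i,j=1,2}$ such that $A_{22}$ and the Schur complement $A_{11}-A_{12}A_{22}^{-1}A_{21}$ are Hurwitz. For all sufficiently large $t$, all the matrices
$\left(\begin{smallmatrix}A_{11}&A_{12}\\ tA_{21}&tA_{22}\end{smallmatrix}\right)$
are Hurwitz.
\end{lemma}

\begin{proof}
Let $m$ be the size of $A_{22}$. As $t\to\infty$, the characteristic polynomial divided by $t^m$ converges to $\det(-A_{22})$ times that of the Schur complement. So one group of eigenvalues converges to the eigenvalues of the Schur complement. Dividing the matrix by $t$ shows that the other $m$ eigenvalues, divided by $t$, converge to those of $A_{22}$. The same holds along any convergent sequence in the compact set, which gives uniformity.
\end{proof}

\subsection{Embedding in an injective vector field}

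The theorem of Fisher and Fuller \cite{FF,Bal} states that if $-A$ has positive leading principal minors, then $\Delta_0A$ is Hurwitz for some positive diagonal matrix $\Delta_0$.

\begin{lemma}\label{lem:embed}
Let $N=2d+d^2$. There are an open set $U\subset\R^N$, a bounded smooth vector field $V\colon U\to\R^N$ and a positive diagonal matrix $\Delta$ such that $V$ robustly carries $\cO$, $V$ is a diffeomorphism onto its image, and $\Delta\,DV$ is Hurwitz at every point of $U$.
\end{lemma}

\begin{proof}
Choose $X\in\cO$ that extends smoothly to a neighbourhood of $\overline{U_0}$, where $U_0\supset\cD$ is bounded and open, and that has no zero there outside $\cD$.

Assume first that $X$ has a zero $p_0$, and let $A=DX(p_0)$. By a small perturbation of $X$ we may assume that $A$ has distinct eigenvalues. After a linear change of coordinates, $-A-I$ is then a companion matrix, with ones on the subdiagonal and all other nonzero entries in the last column. The leading principal minors of $-A$ are $1,\dots,1,\det(-A)$, and these are positive. Choose a positive diagonal $\Delta_0$ such that $\Delta_0A$ is Hurwitz. Put
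\[
M(p)=A+\chi(p)\big(DX(p)-A\big),
\]
where $\chi$ is smooth, takes values in $[0,1]$ and equals one near $p_0$. We take its support so small that $\Delta_0M(p)$ is Hurwitz for all $p$. If $X$ has no zero, put $M=-I$ and $\Delta_0=I$.

Let $h(p)=(p,\,p\otimes p)\in\R^{d+d^2}$, and define the matrix $\Gamma(p)$ by
\[
\Gamma(p)v=D^2h(p)[X(p),v]=\big(0,\ X(p)\otimes v+v\otimes X(p)\big).
\]
We use twice that
\begin{equation}\label{eq:tensor}
X\otimes v+v\otimes X=0\quad\text{and}\quad X\ne0\qquad\text{imply}\qquad v=0 .
\end{equation}
By \eqref{eq:tensor}, the matrix $(Dh\mid\Gamma)$ has full column rank $2d$ wherever $X\neq0$, and so it has a smooth left inverse there. Let $W(p)$ be the product of $(0\mid M-DX)$ and this left inverse. It vanishes near $p_0$, so it extends smoothly to all $p$. It satisfies
\begin{equation}\label{eq:W}
W\,Dh=0,\qquad W\,\Gamma=M-DX .
\end{equation}

For $\zeta\in\R^{d+d^2}$, define
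\[
F(p,\zeta)=X(p)+W(p)\zeta,\qquad \widehat V(p,\zeta)=\big(F,\ Dh(p)F-\zeta\big).
\]
At $\zeta=0$,
\[
D\widehat V=\begin{pmatrix}DX&W\\ \Gamma+Dh\,DX&Dh\,W-I\end{pmatrix},
\]
and the lower right block is the same for all $\zeta$. By \eqref{eq:W}, $(Dh\,W)^2=0$. So this block is Hurwitz, with inverse $-(I+Dh\,W)$. Its Schur complement $\Sigma(p,\zeta)$ satisfies
\[
\Sigma(p,0)=DX+W(\Gamma+Dh\,DX)=M(p).
\]
In particular, $D\widehat V(p,0)$ is invertible.

Further, the map $p\mapsto\widehat V(p,0)=(X,\,X,\,X\otimes p+p\otimes X)$ is injective. Indeed, if $p,p'$ have the same image, then $X(p)=X(p')$. If this vector is zero, then $p=p'=p_0$. Otherwise $p=p'$ by \eqref{eq:tensor}. By compactness there is $\varepsilon_0>0$ such that, on $\overline{U_0}\times\{|\zeta|\le\varepsilon_0\}$, the map $\widehat V$ is an embedding and $\Delta_0\Sigma$ is Hurwitz.

The field $X$ on $U_0$ robustly carries $\cO$, with $\iota$ the identity, because $\cO$ is open and $\inte\cD$ is open and forward invariant. By Lemma~\ref{lem:lift}, for a large $\Lambda$ the same is true of
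\[
\dot p=F(p,\zeta),\qquad\dot\zeta=-\Lambda\zeta\qquad\text{on }U_0\times\{|\zeta|<\varepsilon_0\}.
\]
Let $V$ be this field in the coordinates $(p,y)$, where $y=h(p)+\zeta/\Lambda$, and let $U$ be its domain. Since $\dot y=Dh\,F-\zeta$, we have $V(p,y)=\widehat V(p,\zeta)$. So $V$ is bounded and is a diffeomorphism onto its image. Finally,
\[
DV=D\widehat V\begin{pmatrix}I&0\\ -\Lambda Dh&\Lambda I\end{pmatrix}
\]
has lower right block $\Lambda(Dh\,W-I)$ and Schur complement $\Sigma$. Apply Lemma~\ref{lem:block} to the matrices $\diag(\Delta_0,I)\,DV$. It shows that $\Delta=\diag(\Delta_0,tI)$ has the required property for large $t$.
\end{proof}

\subsection{Construction of the network}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $U$, $V$ and $\Delta$ from Lemma~\ref{lem:embed}. Let $K\subset U$ be a compact set that witnesses that $V$ robustly carries $\cO$.

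\emph{Step 1: the potential.} Choose $\kappa>\sup|V|$. The map
\[
P\mapsto a=\log\big(\one-V(P)/\kappa\big)
\]
is a diffeomorphism from $U$ onto an open set $\Omega_0$. Its inverse $G_0$ satisfies
\begin{equation}\label{eq:G0}
\kappa(\one-e^a)=V(G_0(a)),\qquad
\Delta\diag(e^a)\,(DG_0)^{-1}=-\kappa^{-1}\Delta\,DV .
\end{equation}
Fix an open set $\Omega\supset G_0^{-1}(K)$ with compact closure in $\Omega_0$. Polynomials are $C^r$-dense in the smooth functions on compact sets. We apply this in the variables $e^{a_1},\dots,e^{a_N}$. On a compact neighbourhood of $\overline\Omega$, the map $G_0(a)-\Delta e^a$ can thus be approximated in $C^r$ by a map $g$ whose components are finite sums
\[
g_i(a)=\sum_mg_{im}e^{m\cdot a},\qquad m\in\Z^N_{\ge0},\quad g_{im}\ne0 .
\]
For a positive integer $L$ and $B>0$, define
\begin{equation}\label{eq:Phi}
\Phi=\sum_i\Delta_{ii}e^{a_i}+B\sum_i(e^{b_i}+e^{-b_i})
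+\frac1L\sum_{i,m}|g_{im}|\,e^{m\cdot a+L\sgn(g_{im})b_i}.
\end{equation}
The coefficients are positive. The exponents are $Z_i$, $\pm Y_i$ and $\sum_jm_jZ_j\pm LY_i$, so they lie in $\Z^{2N}$ and span $\R^{2N}$. Hence $\Phi$ is a potential. At $b=0$ we have $\partial_b\Phi=g$, and
\[
G=\Delta e^a+g+\psi/L,\qquad \Phi_{aa}=\Delta\diag(e^a)+D\psi/L,
\]
where $\psi(a)=\sum_{i,m}|g_{im}|e^{m\cdot a}m$. Neither expression depends on $B$.

We choose first $g$ and then $L$. In this way $G$ becomes arbitrarily $C^r$-close to $G_0$ near $\overline\Omega$, and $\Phi_{aa}$ becomes arbitrarily close to $\Delta\diag(e^a)$. Then $G$ is an embedding of $\overline\Omega$, the set $G(\Omega)$ contains $K$, and $G^{-1}$ is $C^r$-close to $G_0^{-1}$ on $K$. By \eqref{eq:G0}, we can therefore arrange that:
\begin{enumerate}[(a)]
\item the reduced system \eqref{eq:reduced}, as a vector field on $G(\Omega)$, robustly carries $\cO$;
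\item $-\Phi_{aa}(DG)^{-1}$ is Hurwitz at $(a,0)$ for all $a\in\overline\Omega$.
\end{enumerate}

\emph{Step 2: the substrates.} At $b=0$, the constant $B$ enters \eqref{eq:theta} only through the term $2BI$ in $\Phi_{bb}$. Hence $\Theta/(2B)$ converges to $\Phi_{aa}(DG)^{-1}$ as $B\to\infty$, uniformly on $\overline\Omega$. By (b), we can fix $B$ such that $-\Theta$, and hence $-\Theta^{-1}$, is Hurwitz on $\overline\Omega$.

Now apply Lemma~\ref{lem:lift}, with slow variable $P$, fast variable $\beta$ and graph $\beta=g(G^{-1}(P))$ over $G(\Omega)$. Its hypotheses hold by (a) and Proposition~\ref{prop:elim}(ii). We fix $\omega$ so large that the pathway with potential $\Phi$ and $\nu=0$ robustly carries $\cO$.

\emph{Step 3: the attached species.} Write $\Phi=\sum_wc_we^{w\cdot u}$ with distinct exponents. By Proposition~\ref{prop:structure}, there is an extended pathway in which each exponent $w$ is a composition. For each $w$, choose one species $R_j$ with $w_j=w$ and put $\gamma_j=c_w$. Put $\gamma_j=\eta$ for all other attached species. The potential \eqref{eq:potential} is then $\Phi_\eta=\Phi+\eta\Phi_1$, where $\Phi_1$ does not depend on $\eta$.

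As $\eta\to0$, the maps $(\nabla\Phi_\eta)^{-1}$ are eventually defined on any given compact subset of $\nabla\Phi(\R^{2N})$, and converge there to $(\nabla\Phi)^{-1}$ in $C^r$. The equations \eqref{eq:totals} depend smoothly on $\nu$. So we can fix $\eta>0$ and $\nu>0$ such that the pathway with potential $\Phi_\eta$ robustly carries $\cO$.

Finally, write the mass-action system of the extended pathway in the coordinates $(\xi,x_{R_1},\dots,x_{R_q})$. The equation for $\xi$ does not contain $\lambda$, and the other equations are proportional to $\lambda$. By Proposition~\ref{prop:elim}(i) and Lemma~\ref{lem:lift}, the system robustly carries $\cO$ for large $\lambda$. All rate constants are positive, and the only positive class is the positive orthant. By robustness, the conclusion holds for all nearby rate constants too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
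Add a species $O$, and replace each complex $y$ by $y+(2-\one\cdot y)O$. The digraph is unchanged. So is the rank, since the new coordinate of a reaction vector is minus the sum of the others. Hence the deficiency is still one.

Divide the rate constant of each reaction $y\to y'$ by $T^{2-\one\cdot y}$, and consider the positive class $x_O=T-\one\cdot x$. In the coordinates $x$, each original rate is multiplied by $(1-\one\cdot x/T)^{2-\one\cdot y}$. As $T\to\infty$, these factors converge to one in $C^r$ on compact sets. So the new system robustly carries $\cO$ for large $T$.
\end{proof}

\subsection{Attractors}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $r=2$. By Definition~\ref{def:carry}, the embedding $\iota$ maps a compact asymptotically stable invariant subset of $\inte\cD$ to an asymptotically stable set in the positive class. By Theorem~\ref{thm:main}, it suffices in each case to find $\cD$ and a nonempty open subset of $\cX_1(\cD)$ on which the property holds.

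For (i), take $m$ disjoint solid tori. On each, take an inward field without zeros that has a hyperbolic attracting periodic orbit.

For (ii), embed the mapping torus of the automorphism in some $\R^d$. Let $\cD$ be a closed tubular neighbourhood, and extend the suspension field by a strong contraction of the normal fibres. This field has no zero. Every nearby field has an attracting invariant manifold whose flow is $C^1$-close to the suspension flow. The two flows are orbit equivalent, because Anosov flows are structurally stable \cite{Ano}.

For (iii), take the disjoint union, in a common $\R^d$, of the regions above and a ball with a linear sink.

For (iv), let $\cD$ be the ball of radius two in $\mathbb C^m$, and $X(p)=(1+\mathrm i)p-|p|^2p$. The only zero is the origin, with eigenvalues $1\pm\mathrm i$. As shown in the proof of Theorem~\ref{thm:main}(i), the network has no unstable directions besides those of the field it carries.
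\end{proof}

\end{document}
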